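# Weak $L^1$-Convergence of Spectral Shift Functions and Fixed-Energy Cesàro Limits for Multi-Dimensional Schrödinger Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy and Nichols proved that finite-volume spectral shift functions, weighted by $(1+\lambda^2)^{-1}$, converge weakly as measures. We show that they converge weakly in $L^1$, so that every bounded measurable test function is allowed. For Dirichlet Schrödinger operators we obtain this in every dimension $n$, with the optimal weights $(1+|\lambda|)^{-s}$, $s>n/2$.

We then replace the average over the energy by an average over the size of the domain. For any bounded open set $\Omega\ni0$, the Cesàro means in $r$ of the spectral shift functions on $r\Omega$ converge almost everywhere and in norm. Under a first moment condition, which is sharp, they converge at every nonzero energy that is not an eigenvalue. Faster decay gives a rate. This carries a half-line theorem of Borovyk and Makarov over to all dimensions.

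## 1. Introduction

This paper concerns the sense in which the spectral shift function $\xi$ of the pair $(-\Delta+V,-\Delta)$ in $L^2(\mathbb R^n)$ can be recovered by counting eigenvalues on large bounded sets. We also treat the abstract version of this question.

We begin with what is known. Let $\xi_j$ be the spectral shift functions of the Dirichlet restrictions to bounded sets $\Lambda_j$ exhausting $\mathbb R^n$, and write $\xi_r$ when the sets are the dilates $r\Omega$ of a fixed set. These functions are integer-valued and $\xi$ in general is not, so they cannot converge pointwise or in $L^1_{\rm loc}$. In fact, Kirsch [Ki87] showed that $\sup_{r>0}\xi_r(\lambda)=\infty$ for all $\lambda>0$ if $n\ge2$, $\Omega$ is a cube, and $V\ne0$ is bounded, nonnegative, and compactly supported. One therefore has to average, either over the energy or over the size.

Energy averages over intervals were shown to converge by Geisler, Kostrykin, and Schrader [GKS95], and by Hislop and Müller [HM10]. Gesztesy and Nichols [GN12a, Theorem 3.13] then proved in an abstract setting that
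$$
\lim_{j\to\infty}\int_{\mathbb R}\frac{\xi_j(\lambda)\,d\lambda}{1+\lambda^2}\,f(\lambda)=\int_{\mathbb R}\frac{\xi(\lambda)\,d\lambda}{1+\lambda^2}\,f(\lambda)\tag{1.1}
$$
for bounded, almost everywhere continuous $f$, and applied this in dimensions $n\le3$. For $n=1$, (1.1) is now known for all self-adjoint boundary conditions [GN12b], [MN17], [CINP22].

Less is known about averages over the size. On the half-line, Borovyk and Makarov [BM12] used oscillation theory to prove that
$$
\lim_{R\to\infty}\frac1R\int_0^R\xi_r(\lambda)\,dr=\xi(\lambda)\tag{1.2}
$$
if $(1+x)V\in L^1$ and $\lambda\neq0$ is not an eigenvalue. For $n\ge2$, the best result known to us is that of Hislop and Müller [HM10], for cubes and compactly supported $V\ge0$, with a background potential allowed. They showed that every divergent sequence of sizes has a subsequence $(r_k)$ with
$$
\lim_{K\to\infty}\frac1K\sum_{k=1}^K\xi_{r_k}(\lambda)\le\xi(\lambda)\quad\text{for a.e. }\lambda.\tag{1.3}
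$$

We strengthen both kinds of result. First, (1.1) holds for all $f\in L^\infty(\mathbb R)$ (Theorem 3.2 and Corollary 3.3). For Kato class potentials in $\ell^1(L^2)$, it holds in every dimension with the weight $(1+|\lambda|)^{-s}$, $s>n/2$ (Theorem 4.3).

Second, for the same potentials and every bounded open $\Omega\ni0$, the limit (1.2) holds almost everywhere and in the weighted $L^1$-norm (Theorem 5.6). No subsequence, sign condition, or boundary regularity is needed. The limit holds at every nonzero energy outside the point spectrum if $(1+|x|)V\in\ell^1(L^2)$, and at every $\lambda>0$ if $|V|\le c(1+|x|)^{-\alpha}$ with $\alpha>n$. For $\alpha\ge n+2$ the error is $O(R^{-1}\ln R)$.

The key step toward (1.2) is an exact identity for $\int_a^b\xi_r(\lambda)\,dr$ (Lemma 5.2). It is a finite-volume relative of Lavine's virial formula for the time delay (see [Je83]). Several other ideas are borrowed. Splitting a perturbation into a part of finite rank and a part of small trace norm is in the spirit of the $L^p$-bounds of [CHN01] and [HS02]. The use of Laplace transforms follows [GKS95] and [HM10]. Lemma 5.5 uses the wave equation method of Levitan and Hörmander (see [Hö68]).

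Section 2 recalls the facts that we need, and Section 3 contains the abstract theorem. Section 4 applies it to Schrödinger operators. Section 5 treats the Cesàro limit and shows that the moment condition is sharp.

We close with notation. Hilbert spaces are complex and separable, $\mathcal B_1$ and $\mathcal B_2$ are the trace and Hilbert–Schmidt classes, and $\sigma_{\rm p}$ is the set of eigenvalues. We put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $L^1_s=L^1(\mathbb R;\langle\lambda\rangle^{-s}d\lambda)$. Open balls are written $B(x,r)$, and $B(r)=B(0,r)$. With $Q_m=m+[0,1)^n$, we put $\|u\|_{\ell^1(L^p)}=\sum_{m\in\mathbb Z^n}\|u\|_{L^p(Q_m)}$.

## 2. Some Facts on Spectral Shift Functions

The following material can be found in [Ya92, Ch. 8].

Let $U,U'$ be unitary with $U'-U\in\mathcal B_1$. There is exactly one real function $\eta=\eta(\cdot\,;U',U)\in L^1((0,2\pi))$ of mean zero such that
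$$
\operatorname{tr}\big((U')^k-U^k\big)=ik\int_0^{2\pi}e^{ik\theta}\eta(\theta)\,d\theta,\qquad k\in\mathbb N.\tag{2.1}
$$
By uniqueness, $\eta(\cdot\,;U'',U)=\eta(\cdot\,;U'',U')+\eta(\cdot\,;U',U)$. Moreover,
$$
\|\eta\|_{L^1}\le\pi\|U'-U\|_{\mathcal B_1},\qquad\|\eta\|_{L^\infty}\le\operatorname{rank}(U'-U).\tag{2.2}
$$
Indeed, in Krein's construction each eigenvalue $e^{i\alpha}$ of $U'U^*$, $|\alpha|\le\pi$, contributes a function with integral $\alpha$ and with values in $[0,1]$ or in $[-1,0]$. One sums these functions and subtracts the mean.

For self-adjoint $A$, put $U_A=I-2i(A+i)^{-1}$. If $(B+i)^{-1}-(A+i)^{-1}\in\mathcal B_1$, the spectral shift functions of $(B,A)$ are
$$
\xi(\lambda;B,A)=\eta(\theta;U_B,U_A)+c,\qquad e^{i\theta}=\frac{\lambda-i}{\lambda+i},\quad d\theta=\frac{2\,d\lambda}{1+\lambda^2},\tag{2.3}
$$
with $c\in\mathbb R$. For operators bounded from below, we call $\xi$ *normalized* if it vanishes below both spectra. If such operators satisfy $e^{-B}-e^{-A}\in\mathcal B_1$, one defines the normalized function by
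$$
\xi(\lambda;B,A)=-\xi\big(e^{-\lambda};e^{-B},e^{-A}\big).\tag{2.4}
$$
This agrees with (2.3) when both apply. For discrete spectra it equals $N_A(\lambda)-N_B(\lambda)$, where $N$ counts the eigenvalues in $(-\infty,\lambda]$. In that case we always use this representative.

We also need two standard convergence results. The first is due to Grümm (see [Si05, Ch. 2]). The second follows from the theorems of Dunford–Pettis and Vitali.

**Lemma 2.1.** *(i) If $R_j\to R$ and $T_j\to T$ strongly, and $S_j\to S$ in $\mathcal B_1$, then $R_jS_jT_j^*\to RST^*$ in $\mathcal B_1$.*

*(ii) If a sequence converges weakly in $L^1_s$ and also almost everywhere, then the two limits agree and the sequence converges in norm.*

## 3. An Abstract Criterion for Weak $L^1$-Convergence

The criterion requires neither a factorization of the perturbation nor a decomposition into positive and negative parts.

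**Hypothesis 3.1.** *Let $A,B,A_j,B_j$, $j\in\mathbb N$, be self-adjoint operators in a Hilbert space $\mathcal H$.*

*(i) Assume that $(A_j+i)^{-1}\to(A+i)^{-1}$ strongly.*

*(ii) Assume that the operators $(B_j+i)^{-1}-(A_j+i)^{-1}$ belong to $\mathcal B_1$ and converge in $\mathcal B_1$ to $(B+i)^{-1}-(A+i)^{-1}$.*

**Theorem 3.2.** *Assume Hypothesis 3.1. Let $\xi_j$ and $\xi$ be any spectral shift functions of $(B_j,A_j)$ and $(B,A)$, and put*
$$
c_j=\frac1\pi\int_{\mathbb R}\frac{\xi_j(\lambda)-\xi(\lambda)}{1+\lambda^2}\,d\lambda.
$$
*Then $\xi_j-c_j\to\xi$ weakly in $L^1_2$. If all the operators have a common lower bound and $\xi_j,\xi$ are normalized, then $c_j\to0$.*

*Proof.* Let $U,U',U_j,U_j'$ be the Cayley transforms of $A,B,A_j,B_j$, and put $\eta_j=\eta(\cdot\,;U_j',U_j)$ and $\eta=\eta(\cdot\,;U',U)$. By (2.3), we must show that $\eta_j\to\eta$ weakly in $L^1((0,2\pi))$.

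By hypothesis, $U_j\to U$ strongly and $U_j'-U_j\to U'-U$ in $\mathcal B_1$. Hence $U_j'\to U'$ strongly. The adjoints converge strongly as well, because the limits are unitary. Apply Lemma 2.1(i) to
$$
(U_j')^k-U_j^k=\sum_{l=1}^k(U_j')^{k-l}(U_j'-U_j)U_j^{l-1}.
$$
Since $\eta_j$ and $\eta$ are real and have mean zero, (2.1) gives $\int(\eta_j-\eta)p\to0$ for every trigonometric polynomial $p$.

Put $M_j=U_j'U_j^*$ and $M=U'U^*$. Then $M_j-I=(U_j'-U_j)U_j^*\to M-I$ in $\mathcal B_1$. Let $\varepsilon>0$. Replacing all but finitely many eigenvalues of $M$ by $1$, we obtain a unitary $F$ with $N=\operatorname{rank}(F-I)<\infty$ and $\|M-F\|_{\mathcal B_1}<\varepsilon$. For large $j$ we then have $\|U_j'-FU_j\|_{\mathcal B_1}=\|M_j-F\|_{\mathcal B_1}<\varepsilon$. The decomposition
$$
\eta_j=\eta(\cdot\,;U_j',FU_j)+\eta(\cdot\,;FU_j,U_j)
$$
and (2.2) give
$$
\Big|\int_0^{2\pi}\eta_j\,g\,d\theta\Big|\le\pi\varepsilon\|g\|_{L^\infty}+N\|g\|_{L^1},\qquad g\in L^\infty.
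$$
The same bound holds for $\eta$.

Given $f\in L^\infty$, take $g=f-p$, where $p$ is a Fejér mean of $f$. Since $\|p\|_{L^\infty}\le\|f\|_{L^\infty}$,
$$
\limsup_{j\to\infty}\Big|\int_0^{2\pi}(\eta_j-\eta)f\,d\theta\Big|\le4\pi\varepsilon\|f\|_{L^\infty}+2N\|f-p\|_{L^1}.
$$
Let $p\to f$ in $L^1$, and then let $\varepsilon\downarrow0$. This proves the first assertion. For the second, test against the indicator function of an interval lying below all the spectra. ∎

**Corollary 3.3.** *Assume the hypotheses of [GN12a, Theorem 3.13], or those of its Hilbert–Schmidt version at the end of [GN12a, Section 3]. Then (1.1) holds for every $f\in L^\infty(\mathbb R)$, in particular for the indicator function of any measurable set.*

*Proof.* In that setting the pairs $(H_j,H_{0,j})$ act in subspaces of $\mathcal H$. Put $A_j=H_{0,j}\oplus0$ and $B_j=H_j\oplus0$, which does not change $\xi_j$. Hypothesis 3.1(i) is one of the assumptions made there.

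By [GN12a, (3.13), (3.14)], the resolvent difference at $-i$ has the form $-S_j(I+K_j)^{-1}T_j$, and that of the limiting pair is $-S(I+K)^{-1}T$. It is assumed there that $S_j\to S$ and $T_j\to T$ in $\mathcal B_2$, and that $K_j\to K$ in $\mathcal B_1$ or $\mathcal B_2$. This gives Hypothesis 3.1(ii). Finally, $c_j\to0$ is the known case $f=1$ of (1.1). ∎

## 4. Applications to Schrödinger Operators

Let $n\in\mathbb N$, and let $\mathcal V$ be the set of real functions in $\ell^1(L^2)$ that belong to the Kato class (see [Si82]). It contains all real functions in $\ell^1(L^p)$ if $p\ge2$ and $p>n/2$.

For $V\in\mathcal V$ and open $\Lambda\subseteq\mathbb R^n$, let $H_\Lambda(V)$ be the operator of the form
$$
\mathfrak h_V[\psi]=\int\big(|\nabla\psi|^2+V|\psi|^2\big)\,dx,\qquad\psi\in H^1_0(\Lambda).
$$
Let $E_\Lambda(\cdot\,;V)$ be its spectral measure. Bounded functions of $H_\Lambda(V)$ are extended by zero to $L^2(\mathbb R^n)$. We omit the subscript when $\Lambda=\mathbb R^n$, and the argument $V$ when it is clear. We write $\Lambda_j\to\mathbb R^n$ if the $\Lambda_j$ are bounded and open and every compact set lies in $\Lambda_j$ for large $j$.

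*In this section, constants are independent of $\Lambda$. Here and in Section 5, they are uniform over all potentials whose modulus is bounded by a fixed element of $\mathcal V$.*

The Feynman–Kac formula ([Si82], [BHL00]) writes the kernel of $e^{-tH_\Lambda}$ as an integral over Brownian bridges that stay in $\Lambda$, and gives
$$
0\le e^{-tH_\Lambda}(x,y)\le Ct^{-n/2}e^{Ct}e^{-|x-y|^2/(8t)}.\tag{4.1}
$$
If $\Lambda_j\to\mathbb R^n$, the kernels converge pointwise, because each path is compact. By dominated convergence, $e^{-tH_{\Lambda_j}}\to e^{-tH}$ strongly, and
$$
g_1e^{-tH_{\Lambda_j}}g_2\to g_1e^{-tH}g_2\ \text{ in }\mathcal B_2\quad\text{whenever }g_1(x)e^{-|x-y|^2/(8t)}g_2(y)\in L^2(\mathbb R^{2n}).\tag{4.2}
$$

Let $\{\psi_k\}$ be an orthonormal basis of the range of $E_\Lambda((-\infty,\lambda])$. The density $\varrho_\Lambda(\lambda)=\varrho_\Lambda(\lambda;V)=\sum_k|\psi_k|^2$ is a function on $\mathbb R^n$, and it satisfies
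$$
\int|g|^2\varrho_\Lambda(\lambda)\,dx=\|gE_\Lambda((-\infty,\lambda])\|_{\mathcal B_2}^2.
$$

**Lemma 4.1.** *Let $V\in\mathcal V$.*

*(i) Let $I\subseteq(-\infty,\lambda]$ be a Borel set, and let $\zeta\in C^1(\mathbb R^n)$ be real with $\zeta$ and $\nabla\zeta$ bounded. Then*
$$
0\le\varrho_\Lambda(\lambda)\le C\langle\lambda\rangle^{n/2},\tag{4.3}
$$
$$
\|\zeta\nabla E_\Lambda(I)\|_{\mathcal B_2}\le C\langle\lambda\rangle\,\big\|(|\zeta|+|\nabla\zeta|)E_\Lambda(I)\big\|_{\mathcal B_2},\tag{4.4}
$$
*and, uniformly in $m\in\mathbb Z^n$,*
$$
\|\chi_{Q_m}\nabla E_\Lambda(I)\|_{\mathcal B_2}^2\le C\langle\lambda\rangle^{n/2+2},\qquad\|\nabla\varrho_\Lambda(\lambda)\|_{L^2(Q_m)}\le C\langle\lambda\rangle^{n/2+1}.\tag{4.5}
$$

*(ii) Let $u\in L^1(\mathbb R^n)$, let $v\in\ell^1(L^2)^n$, and put $\Phi[\varrho]=\int(u\varrho+v\cdot\nabla\varrho)\,dx$. If $\lambda\notin\sigma_{\rm p}(H)$, then $\Phi[\varrho(\cdot)]$ is continuous at $\lambda$, and $\Phi[\varrho_{\Lambda_j}(\lambda)]\to\Phi[\varrho(\lambda)]$ as $\Lambda_j\to\mathbb R^n$.*

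*Proof.* (i) With $t=\langle\lambda\rangle^{-1}$, (4.1) gives
$$
\|gE_\Lambda((-\infty,\lambda])\|_{\mathcal B_2}^2\le e^2\|ge^{-tH_\Lambda}\|_{\mathcal B_2}^2\le C\langle\lambda\rangle^{n/2}\|g\|_{L^2}^2.
$$
This is (4.3). For $\psi\in\operatorname{dom}(H_\Lambda)$ we have
$$
\mathfrak h_V[\zeta\psi]=\operatorname{Re}(\zeta\psi,\zeta H_\Lambda\psi)+\big\||\nabla\zeta|\psi\big\|^2.
$$
Kato class potentials are infinitesimally form bounded, so
$$
\|\zeta\nabla\psi\|^2\le C\|\zeta H_\Lambda\psi\|^2+C\big\|(|\zeta|+|\nabla\zeta|)\psi\big\|^2.
$$
Sum over an orthonormal basis of the range of $E_\Lambda(I)$, and use $\|\zeta H_\Lambda E_\Lambda(I)\|_{\mathcal B_2}\le C\langle\lambda\rangle\|\zeta E_\Lambda(I)\|_{\mathcal B_2}$. This gives (4.4).

Taking for $\zeta$ the translates of a cutoff function gives the first bound in (4.5). Consequently, $\sum_k|\psi_k|^2$ converges in $W^{1,1}_{\rm loc}(\mathbb R^n)$, and $|\nabla\varrho_\Lambda|^2\le4\varrho_\Lambda\sum_k|\nabla\psi_k|^2$. The second bound follows.

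(ii) Let $g\in L^2$. The measures $\|gE_{\Lambda_j}(\cdot)\|_{\mathcal B_2}^2$ are supported in a common half-line. By (4.2), their Laplace transforms $\|ge^{-tH_{\Lambda_j}/2}\|_{\mathcal B_2}^2$ converge for all $t>0$ to that of $\|gE(\cdot)\|_{\mathcal B_2}^2$. The latter measure has no atom at $\lambda$. The continuity theorem for Laplace transforms now gives the assertions for $u=|g|^2$ and $v=0$, and hence for all $u\in L^1$ and $v=0$.

Integration by parts reduces the case $v\in C_0^\infty$ to this one. The general case follows from (4.5), since $C_0^\infty$ is dense in $\ell^1(L^2)$. ∎

Write
$$
\xi_\Lambda(\lambda;V)=\xi\big(\lambda;H_\Lambda(V),H_\Lambda(0)\big),\qquad\Xi_\Lambda(\lambda;V)=\int_{-\infty}^\lambda\xi_\Lambda(\mu;V)\,d\mu.
$$
For bounded $\Lambda$, let $\lambda_k$ be the eigenvalues of $H_\Lambda(V)$. Then $\Xi_\Lambda(\lambda;V)=F_\Lambda(\lambda;V)-F_\Lambda(\lambda;0)$, where
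$$
F_\Lambda(\lambda;V)=\sum_{\lambda_k\le\lambda}(\lambda_k-\lambda)=\min\sum_k\big(\mathfrak h_V[\psi_k]-\lambda\big).\tag{4.6}
$$
The minimum runs over all finite, possibly empty, orthonormal families in $H_0^1(\Lambda)$.

The first formula of the next lemma is a case of the Birman–Solomyak formula [BS75].

**Lemma 4.2.** *Let $\Lambda$ be bounded and $V,V'\in\mathcal V$. Then*
$$
\Xi_\Lambda(\lambda;V')-\Xi_\Lambda(\lambda;V)=\int_0^1dt\int(V'-V)\,\varrho_\Lambda\big(\lambda;V+t(V'-V)\big)\,dx,\tag{4.7}
$$
$$
\int_{-\infty}^\lambda|\xi_\Lambda(\mu;V')-\xi_\Lambda(\mu;V)|\,d\mu\le C\langle\lambda\rangle^{n/2}\|V'-V\|_{L^1(\Lambda)}.\tag{4.8}
$$

*Proof.* By (4.6), the function $t\mapsto F_\Lambda(\lambda;V+t(V'-V))$ is concave on $\mathbb R$, and the inner integral in (4.7) is the slope of a supporting line at $t$. This proves (4.7).

By the min-max principle, $\xi_\Lambda(\mu;V)$ is nondecreasing in $V$. The integrand in (4.8) is therefore at most $\xi_\Lambda(\mu;\max(V,V'))-\xi_\Lambda(\mu;\min(V,V'))$. Now apply (4.7) and (4.3). ∎

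**Theorem 4.3.** *Let $V\in\mathcal V$, $\Lambda_j\to\mathbb R^n$, and $s>n/2$. Then $\xi=\xi(\cdot\,;V)$ is defined by (2.4), it belongs to $L^1_s$, and*
$$
\lim_{j\to\infty}\int_{\mathbb R}\frac{\xi_{\Lambda_j}(\lambda)\,d\lambda}{\langle\lambda\rangle^s}\,f(\lambda)=\int_{\mathbb R}\frac{\xi(\lambda)\,d\lambda}{\langle\lambda\rangle^s}\,f(\lambda),\qquad f\in L^\infty(\mathbb R).
$$
*Moreover, (4.8) and the monotonicity in $V$ hold for $\Lambda=\mathbb R^n$.*

*Proof.* Put $H_j=H_{\Lambda_j}(V)$ and $H_{0,j}=H_{\Lambda_j}(0)$. For $1/2\le t\le1$, factor as in [Si82, Sect. B.9]:
$$
\chi_{Q_m}Ve^{-tH_j}=\big[\chi_{Q_m}Ve^{-tH_j/2}e^{|\cdot-m|}\big]\big[e^{-|\cdot-m|}e^{-tH_j/2}\big].
$$
By (4.1) and (4.2), both factors converge in $\mathcal B_2$, and the product has trace norm at most $C\|V\|_{L^2(Q_m)}$. Summing over $m$ gives $Ve^{-tH_j}\to Ve^{-tH}$ in $\mathcal B_1$, with a bound uniform in $j$ and $t$. The same argument applies to $Ve^{-tH_{0,j}}$.

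Duhamel's formula reads
$$
e^{-H_{0,j}}-e^{-H_j}=\int_0^{1/2}e^{-tH_j}\big[Ve^{-(1-t)H_{0,j}}\big]dt+\int_{1/2}^1\big[Ve^{-tH_j}\big]^*e^{-(1-t)H_{0,j}}\,dt.
$$
By Lemma 2.1(i) and dominated convergence, this converges in $\mathcal B_1$ to $e^{-H(0)}-e^{-H(V)}$. The resolvent identity and Lemma 2.1(i) then show that the nonnegative operators $A_j=e^{-H_{0,j}}$ and $B_j=e^{-H_j}$ satisfy Hypothesis 3.1. Theorem 3.2 and (2.4) yield $\int\xi_{\Lambda_j}f\to\int\xi f$ for all compactly supported $f\in L^\infty$.

It follows that monotonicity and (4.8) pass to $\Lambda=\mathbb R^n$. Applying (4.8) with $V'=0$ on dyadic intervals, we get
$$
\int_T^\infty|\xi_\Lambda(\lambda)|\langle\lambda\rangle^{-s}\,d\lambda\le CT^{n/2-s},\qquad T\ge1,
$$
for bounded $\Lambda$ and for $\Lambda=\mathbb R^n$. All these functions vanish on a common neighborhood of $-\infty$, so the theorem follows. ∎

**Remark 4.4.** (i) The range $s>n/2$ is optimal. For $V\in C_0^\infty$ with $\int V\ne0$, one has $\xi(\lambda)\sim c_n\lambda^{n/2-1}\int V$ with $c_n>0$ as $\lambda\to\infty$ (see [Ya10]). Hence $\xi\notin L^1_{n/2}$.

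(ii) One may add to both operators a background potential whose negative part is in the Kato class and whose positive part is in the local Kato class. The proof uses only (4.1)–(4.3) and Lemma 4.2, and these are unaffected. Since arithmetic means inherit weak convergence, Lemma 2.1(ii) shows that (1.3) is an equality whenever the perturbation in [HM10] is also square integrable.

## 5. Cesàro Limits at Fixed Energy

**Hypothesis 5.1.** *Let $V\in\mathcal V$, and let $\Omega\subset\mathbb R^n$ be bounded and open with $0\in\Omega$. Fix $\delta,d>0$ such that $B(3\delta)\subseteq\Omega\subseteq B(d)$.*

A subscript $r$ now stands for $\Lambda=r\Omega$, and constants may depend on $\delta$ and $d$. We put
$$
\overline\xi_R(\lambda;V)=\frac1R\int_0^R\xi_r(\lambda;V)\,dr.
$$

### (I) A virial identity

For compactly supported $\varrho\in H^1(\mathbb R^n)$, define
$$
\mathcal W_V[\varrho]=\int V\big((2-n)\varrho-x\cdot\nabla\varrho\big)\,dx.\tag{5.1}
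$$

**Lemma 5.2.** *Assume Hypothesis 5.1. The functions $\xi_r(\lambda)$ and $\mathcal W_V[\varrho_r(\lambda)]$ are jointly measurable in $(r,\lambda)$. For every $\lambda\in\mathbb R$ and $0<a<b$,*
$$
2\lambda\int_a^b\xi_r(\lambda)\,dr=b\,\Xi_b(\lambda)-a\,\Xi_a(\lambda)+\int_a^b\big(\Xi_r(\lambda)-\mathcal W_V[\varrho_r(\lambda)]\big)\,dr.\tag{5.2}
$$

*Proof.* Fix $\lambda$, and write $F(r)=F_r(\lambda;V)$ and $\varrho_r=\varrho_r(\lambda)$. Let $\psi_1,\dots,\psi_{N_r}$ be orthonormal eigenfunctions for the eigenvalues of $H_r$ in $(-\infty,\lambda]$, and put $T_r=\sum_k\|\nabla\psi_k\|^2$.

For $t>0$, the functions $t^{-n/2}\psi_k(\cdot/t)$ are orthonormal and lie in $H_0^1(tr\Omega)$. By (4.6),
$$
F(tr)\le G_r(t):=t^{-2}T_r+\int V(x)\,t^{-n}\varrho_r(x/t)\,dx-\lambda N_r,
$$
with equality at $t=1$.

By Lemma 4.1(i), $\varrho_r$ is a compactly supported element of $H^1(\mathbb R^n)$. Hence $t\mapsto t^{-n}\varrho_r(\cdot/t)$ is continuously differentiable in $L^2$, and $G_r\in C^1$ because $V\in L^2$. The same lemma bounds $T_r$ and $\|\varrho_r\|_{H^1}$ for bounded $r$. Thus $G_r'(t)$ is bounded when $r$ and $t$ range over compact subsets of $(0,\infty)$. For $r,r'$ in such a set,
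$$
F(r')-F(r)\le G_r(r'/r)-G_r(1)\le C|r'-r|.
$$
Exchanging $r$ and $r'$ shows that $F$ is locally Lipschitz.

The function $G_r(t)-F(tr)$ has a minimum at $t=1$. Wherever $F$ is differentiable, we therefore have
$$
rF'(r)=G_r'(1)=-2T_r-\int V\,(n\varrho_r+x\cdot\nabla\varrho_r)\,dx.
$$
Substituting $T_r=F(r)+\lambda N_r-\int V\varrho_r\,dx$ gives
$$
rF'(r)+2F(r)=-2\lambda N_r+\mathcal W_V[\varrho_r].
$$
Subtracting the same identity for $V=0$, we obtain
$$
\frac{d}{dr}\big(r\,\Xi_r(\lambda)\big)+\Xi_r(\lambda)=2\lambda\,\xi_r(\lambda)+\mathcal W_V[\varrho_r(\lambda)]\quad\text{for a.e. }r.\tag{5.3}
$$

The function $\Xi_r(\lambda)$ is continuous in each variable, and $\xi_r(\lambda)$ is its right derivative in $\lambda$. So $\xi_r(\lambda)$ is jointly measurable. The function $\mathcal W_V[\varrho_r(\lambda)]$ is measurable in $r$ by (5.3) and right-continuous in $\lambda$, so it too is jointly measurable. Integrating (5.3) gives (5.2). ∎

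The right-hand side of (5.2) contains only quantities summed over all energies below $\lambda$. Unlike $\xi_r(\lambda)$, these converge as $r\to\infty$ if $V$ decays fast enough.

Call $V\in\mathcal V$ *admissible* if $V=V^{(1)}+V^{(2)}$, where $\langle x\rangle V^{(1)}\in\ell^1(L^2)$ and $V^{(2)}=c\langle x\rangle^{-\alpha}$ for some $c\in\mathbb R$ and $\alpha>n$. For such $V$, integration by parts turns (5.1) into
$$
\mathcal W_V[\varrho]=\int V^{(1)}\big((2-n)\varrho-x\cdot\nabla\varrho\big)\,dx+\int\big(2V^{(2)}+x\cdot\nabla V^{(2)}\big)\varrho\,dx.
$$
This is a functional of the type in Lemma 4.1(ii), and we use it to define $\mathcal W_V[\varrho(\lambda)]$. We abbreviate
$$
X_r(\lambda;V)=\Xi_r(\lambda;V)-\Xi(\lambda;V),\qquad Y_r(\lambda;V)=\mathcal W_V[\varrho_r(\lambda;V)-\varrho(\lambda;V)].
$$
The quantity $X_r$ is defined for all $V\in\mathcal V$. By Theorem 4.3, it tends to zero as $r\to\infty$ for every $\lambda$.

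**Lemma 5.3.** *Assume Hypothesis 5.1 with $V$ admissible. Then*
$$
\xi(\lambda)=\frac{2\,\Xi(\lambda)-\mathcal W_V[\varrho(\lambda)]}{2\lambda}\tag{5.4}
$$
*for a.e. $\lambda$. Choose the right-hand side as the representative of $\xi$. At each $\lambda\notin\sigma_{\rm p}(H)\cup\{0\}$ it is continuous, and $\overline\xi_R(\lambda)\to\xi(\lambda)$ there. For all $\lambda\ne0$ and $0<a<b$,*
$$
2\lambda\int_a^b(\xi_r-\xi)\,dr=bX_b-aX_a+\int_a^b(X_r-Y_r)\,dr.\tag{5.5}
$$

*Proof.* By (4.3), (4.5), and (4.8), both $\Xi_r(\lambda)$ and $\mathcal W_V[\varrho_r(\lambda)]$ are bounded uniformly in $r>0$ and locally uniformly in $\lambda$. Letting $a\downarrow0$ in (5.2) gives
$$
2\lambda\,\overline\xi_R(\lambda)=\Xi_R(\lambda)+\frac1R\int_0^R\big(\Xi_r(\lambda)-\mathcal W_V[\varrho_r(\lambda)]\big)\,dr.
$$
Let $\lambda\notin\sigma_{\rm p}(H)\cup\{0\}$. By Theorem 4.3 and Lemma 4.1(ii), $\overline\xi_R(\lambda)$ tends to the right-hand side of (5.4), which is continuous at $\lambda$.

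The excluded set is countable, and the convergence is bounded on each compact interval $J\not\ni0$. On the other hand, $\int_J\overline\xi_R\to\int_J\xi$ by Theorem 4.3. This proves (5.4). Subtracting $2\lambda(b-a)\xi(\lambda)$ from (5.2) gives (5.5). ∎

### (II) Comparison of the densities

To remove the moment condition and to obtain rates, we need a quantitative form of Lemma 4.1(ii).

Fix $\gamma>n/2$ and put $w=\langle x\rangle^{-\gamma}$. We use the following form of the theorems of Kato and Agmon ([Ag75], [Ya10, Ch. 6]). For real $q\in L^\infty$, the operator $H(w^2q)$ has no positive eigenvalues, and
$$
K_q(z)=w\big(H(w^2q)-z\big)^{-1}w
$$
extends norm-continuously from the upper half-plane to $(0,\infty)$.

**Lemma 5.4.** *Let $\mathcal Q\subset L^\infty(\mathbb R^n)$ be a compact set of real functions, and let $J\subset(0,\infty)$ be a compact interval. Then $\|wE(I;w^2q)\|_{\mathcal B_2}^2\le C|I|$ for all $q\in\mathcal Q$ and all intervals $I\subseteq J$.*

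*Proof.* The resolvent identities show that $Z_q=I-K_qq$ is the inverse of $I+K_0q$ and that $K_q=Z_qK_0$. Hence $\operatorname{Im}K_q=Z_q(\operatorname{Im}K_0)Z_q^*$. These identities extend to $z\in J$. By compactness and the continuity of inversion, $\|Z_q(\lambda)\|$ is bounded on $\mathcal Q\times J$. Stone's formula gives
$$
\|wE(I;w^2q)\|_{\mathcal B_2}^2=\frac1\pi\int_I\operatorname{tr}\operatorname{Im}K_q(\lambda)\,d\lambda\le C\|wE(I;0)\|_{\mathcal B_2}^2.
$$
The last norm squared equals $(2\pi)^{-n}\|w\|_{L^2}^2\,|\{p\in\mathbb R^n:|p|^2\in I\}|$, which is at most $C|I|$. ∎

**Lemma 5.5.** *Assume Hypothesis 5.1. Let $J$ be a compact interval, let $r\ge1$, and let $\partial$ be either the identity or a first-order partial derivative. For real $u\in L^2$ vanishing outside $B(\delta r)$, put*
$$
e_r(\lambda)=\int u\,\partial\big(\varrho_r(\lambda)-\varrho(\lambda)\big)\,dx.
$$
*The following bounds hold with constants independent of $r$ and $u$.*

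*(i) One has $\int_J|e_r(\lambda)|\,d\lambda\le Cr^{-1}\|u\|_{\ell^1(L^2)}$.*

*(ii) Let $\mathcal Q$ and $J$ be as in Lemma 5.4. If $V=w^2q$ with $q\in\mathcal Q$, and $|u|\le w^2$, then $\sup_J|e_r|\le Cr^{-1}$, uniformly in $q$.*

*Proof.* We first reduce the problem to positive measures. Let $\chi$ be the indicator function of $B(\delta r)$. Put $u_2=\chi\sum_m\|u\|_{L^2(Q_m)}^{1/2}\chi_{Q_m}$ in case (i), and $u_2=\chi w$ in case (ii). Let $u_1=u/u_2$, with $0/0=0$, and $D_\pm=u_1\pm u_2\partial$. For $P=E_\Lambda((-\infty,\lambda])$,
$$
\|D_+P\|_{\mathcal B_2}^2-\|D_-P\|_{\mathcal B_2}^2=c_\partial\int u\,\partial\varrho_\Lambda(\lambda)\,dx,
$$
where $c_\partial=4$ for the identity and $c_\partial=2$ for a derivative. It therefore suffices to compare, for $D=D_\pm$, the distribution functions of the measures
$$
\nu_r(I)=\|DE_r(I)\|_{\mathcal B_2}^2,\qquad\nu(I)=\|DE(I)\|_{\mathcal B_2}^2.
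$$

Put $\mathcal A=\|u\|_{\ell^1(L^2)}$ in case (i), and $\mathcal A=1$ in case (ii). In both cases $\|u_1\|_{L^2}^2+\sum_m\|u_2\|_{L^\infty(Q_m)}^2\le C\mathcal A$. By (4.3) and (4.5),
$$
(\nu+\nu_r)((-\infty,\mu])\le C\mathcal A\langle\mu\rangle^{n/2+2}.\tag{5.6}
$$
In case (ii), Lemma 5.4 and (4.4) with $\zeta=w$ also show that $\nu$ has a uniformly bounded density on a fixed neighborhood of $J$.

Next we use finite propagation speed. Choose $\kappa$ so that $J$ and all the spectra lie in $[1-\kappa,\infty)$. Put $p(\mu)=(\mu+\kappa)^{1/2}$, $S=p(H)$, and $S_r=p(H_r)$. Then
$$
\cos(tS_r)\chi=\cos(tS)\chi,\qquad|t|\le\delta r.\tag{5.7}
$$
To see this for bounded $V$, let $f\in C_0^\infty(B(\delta r))$. The function $\cos(tS)f$ solves a wave equation with propagation speed one, so its support stays in $B(2\delta r)$. It therefore solves the Dirichlet problem in $r\Omega$, and equals $\cos(tS_r)f$ by uniqueness. For unbounded $V$, truncate the values of $V$. The semigroups converge strongly by the Feynman–Kac formula, and hence so do the cosines.

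Put $N=n+4$. Let $g$ be real, even, and continuous, with $g(y)=O(|y|^{-N})$ and $\operatorname{supp}\widehat g\subseteq[-\delta r,\delta r]$. Fourier inversion in (5.7), followed by taking adjoints, gives $\chi g(S_r)=\chi g(S)$. The operator $D$ is local and its coefficients vanish outside the open ball $B(\delta r)$, so $Dg(S_r)=Dg(S)$. Taking Hilbert–Schmidt norms, we get
$$
\int g(p(\mu))^2\,d\nu_r(\mu)=\int g(p(\mu))^2\,d\nu(\mu).\tag{5.8}
$$
Both sides are finite by (5.6).

Now fix a real even Schwartz function $\phi$ with $\int\phi=1$ and $\operatorname{supp}\widehat\phi\subseteq[-\delta/2,\delta/2]$. The function $\vartheta=\langle\cdot\rangle^{-N}*\phi^2$ is bounded above and below by positive multiples of $\langle\cdot\rangle^{-N}$, and $\operatorname{supp}\widehat\vartheta\subseteq[-\delta,\delta]$. For $\lambda\in J$ and $k=p(\lambda)$, identity (5.8) applies to both
$$
g=\chi_{[-k,k]}*\big(r\phi(r\,\cdot)\big)\quad\text{and}\quad h(y)=\vartheta(r(y-k))+\vartheta(r(y+k)).
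$$
For $y\ge0$ we have $|g(y)-\chi_{[0,k]}(y)|\le\int_{|t|\ge r|y-k|}|\phi(t)|\,dt$, and therefore
$$
|g(y)^2-\chi_{[0,k]}(y)|\le Ch(y)^2\le C'\langle r(y-k)\rangle^{-2N}.
$$
Using (5.8) first for $g$ and then for $h$, we find
$$
\begin{aligned}
\big|(\nu_r-\nu)((-\infty,\lambda])\big|&\le C\int h(p(\mu))^2\,d(\nu_r+\nu)(\mu)=2C\int h(p(\mu))^2\,d\nu(\mu)\\
&\le C''\int\big\langle r(p(\mu)-p(\lambda))\big\rangle^{-2}\langle\mu\rangle^{1-N}\,d\nu(\mu).
\end{aligned}
$$

By (5.6), the measure $\langle\mu\rangle^{1-N}d\nu(\mu)$ has mass at most $C\mathcal A$. The integral of $\langle r(p(\mu)-p(\lambda))\rangle^{-2}$ over $\lambda\in J$ is at most $C/r$. This proves (i). In case (ii), the neighborhood of $J$ on which $\nu$ has bounded density contributes $O(r^{-1})$, and its complement contributes $O(r^{-2})$. ∎

### (III) The Cesàro limit

We can now prove the main result.

**Theorem 5.6.** *Assume Hypothesis 5.1.*

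*(i) For a.e. $\lambda\in\mathbb R$,*
$$
\lim_{R\to\infty}\frac1R\int_0^R\xi_r(\lambda)\,dr=\xi(\lambda).\tag{5.9}
$$
*The convergence also holds in the norm of $L^1_s$ for every $s>n/2$.*

*(ii) Suppose that $\langle x\rangle V\in\ell^1(L^2)$. Then $\xi$ has a representative that is continuous at every $\lambda\notin\sigma_{\rm p}(H)\cup\{0\}$, and (5.9) holds at all these points.*

*(iii) Suppose that $|V|\le c\langle x\rangle^{-\alpha}$ with $\alpha>n$. Then $\xi$ has a representative that is continuous on $(0,\infty)$, and (5.9) holds for every $\lambda>0$.*

*(iv) Suppose in addition that $\alpha>n+1$, and put $\beta=\min(1,\alpha-n-1)$. For every compact interval $J\subset(0,\infty)$,*
$$
\sup_{\lambda\in J}\Big|\int_a^b\big(\xi_r(\lambda)-\xi(\lambda)\big)\,dr\Big|\le C\Big(1+\int_a^br^{-\beta}\,dr\Big),\qquad1\le a<b.\tag{5.10}
$$

*Proof.* (i) For integers $k\ge0$, put $I_k=[2^k,2^{k+1}]$ and $V_k=V\chi_{B(\delta2^k)}$. Each $V_k$ is admissible, and $|V_k|\le|V|$, so all constants are uniform in $k$. Define
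$$
\begin{aligned}
\varepsilon_{k,1}(\lambda)&=2^{-k}\int_{I_k}|\xi_r(\lambda;V)-\xi_r(\lambda;V_k)|\,dr,\\
\varepsilon_{k,2}(\lambda)&=2^{-k}\int_{I_k}|Y_r(\lambda;V_k)|\,dr,\\
\varepsilon_{k,3}(\lambda)&=|\xi(\lambda;V_{k+1})-\xi(\lambda;V_k)|.
\end{aligned}
$$

Let $J$ be a compact interval. By (4.8),
$$
\int_J\varepsilon_{k,1}\,d\lambda\le C\int_{\delta2^k\le|x|\le d2^{k+1}}|V|\,dx,\qquad\int_J\varepsilon_{k,3}\,d\lambda\le C\|V_{k+1}-V_k\|_{L^1}.
$$
Both bounds are summable in $k$. For $r\in I_k$, apply Lemma 5.5(i) to the potential $V_k$, with $u=V_k$ and with $u=x_lV_k$, $1\le l\le n$. This gives
$$
\int_J\varepsilon_{k,2}\,d\lambda\le C2^{-k}\|\langle x\rangle V_k\|_{\ell^1(L^2)}\le C2^{-k}\sum_{\langle m\rangle\le C2^k}\langle m\rangle\|V\|_{L^2(Q_m)}.
$$
Summing over $k$ first, we see that the sum of these bounds is at most $C\|V\|_{\ell^1(L^2)}$.

Consequently, $\sum_k(\varepsilon_{k,1}+\varepsilon_{k,2}+\varepsilon_{k,3})<\infty$ almost everywhere. In particular, $\xi(\cdot\,;V_k)$ converges almost everywhere, and by (4.8) its limit is $\xi(\cdot\,;V)$. For every $\lambda$, (4.8) also gives
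$$
\varepsilon_{k,4}(\lambda):=\sup_{r\in I_k}|X_r(\lambda;V_k)|\le\sup_{r\in I_k}|X_r(\lambda;V)|+C\langle\lambda\rangle^{n/2}\|V-V_k\|_{L^1}\to0.
$$

Now apply (5.5) to $V_k$ with $a=2^k$. We obtain
$$
\sup_{b\in I_k}2^{-k}\Big|\int_{2^k}^b\big(\xi_r(\lambda;V)-\xi(\lambda;V)\big)\,dr\Big|\le\varepsilon_{k,1}+|\xi(\lambda;V_k)-\xi(\lambda;V)|+\frac{\varepsilon_{k,2}+4\varepsilon_{k,4}}{2|\lambda|}.
$$
The right-hand side tends to zero for a.e. $\lambda$. Since $\xi_r(\lambda)$ is bounded for $r\le1$, summing over dyadic intervals gives $\int_0^R(\xi_r-\xi)\,dr=o(R)$. This is (5.9).

By (4.8), the functions $\xi_r$, $r>0$, are bounded in $L^1_s$. By Theorem 4.3, they converge weakly to $\xi$. Hence $\overline\xi_R\to\xi$ weakly, and Lemma 2.1(ii) gives convergence in norm.

(ii) This is contained in Lemma 5.3.

(iii) Choose $\gamma$ with $n<2\gamma<\alpha$. Potentials of the form $w^2q$ produce no positive eigenvalues. By Lemma 4.1(ii), Theorem 4.3, and dominated convergence, (4.7) therefore holds for such potentials with $\Lambda=\mathbb R^n$ and $\lambda>0$.

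For $m\in\mathbb N$, let $V_m^\pm$ equal $V$ on $B(m)$ and $\pm c\langle x\rangle^{-\alpha}$ elsewhere. These potentials are admissible, and
$$
V_m^-\le V\le V_m^+,\qquad V_m^+-V_m^-\le2c\,m^{2\gamma-\alpha}w^2.
$$
The segments joining $w^{-2}V_m^-$ to $w^{-2}V_m^+$ shrink to $w^{-2}V$ in $L^\infty$. Together with that point they form a compact set $\mathcal Q$.

Let $J\subset(0,\infty)$ be a compact interval. By (4.7) and Lemma 5.4, for every interval $I\subseteq J$,
$$
0\le\int_I\big(\xi(\lambda;V_m^+)-\xi(\lambda;V_m^-)\big)\,d\lambda\le Cm^{2\gamma-\alpha}|I|.
$$
The functions $\xi(\cdot\,;V_m^\pm)$ are continuous on $(0,\infty)$ by Lemma 5.3. Thus they differ by at most $Cm^{2\gamma-\alpha}$ on $J$. They enclose $\xi(\cdot\,;V)$ almost everywhere, so both converge locally uniformly to a continuous representative of it.

Finally, for every $\lambda>0$,
$$
\overline\xi_R(\lambda;V_m^-)\le\overline\xi_R(\lambda;V)\le\overline\xi_R(\lambda;V_m^+).
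$$
Let $R\to\infty$, using Lemma 5.3, and then let $m\to\infty$.

(iv) Take $2\gamma=\alpha-1$ and $\mathcal Q=\{tw^{-2}V:0\le t\le1\}$. Then $\langle x\rangle|V|\le cw^2$, and $V$ is admissible with $V^{(2)}=0$. By (4.7), for $\lambda\in J$,
$$
X_r(\lambda)=\int_0^1dt\int V\big(\varrho_r(\lambda;tV)-\varrho(\lambda;tV)\big)\,dx.
$$
Split this integral, and the one defining $Y_r$, at $|x|=\delta r$. Use Lemma 5.5(ii) on the inner part, and (4.3) and (4.5) on the outer part. For $r\ge1$ this gives
$$
|X_r|\le C(r^{-1}+r^{n-\alpha})\le C'r^{-1},\qquad|Y_r|\le C(r^{-1}+r^{n+1-\alpha})\le C'r^{-\beta}.
$$
Inserting these bounds in (5.5) proves (5.10). ∎

**Corollary 5.7.** *Under the assumptions of Theorem 5.6(iv), locally uniformly in $\lambda>0$,*
$$
\frac1L\int_R^{R+L}\xi_r(\lambda)\,dr=\xi(\lambda)+O\big(L^{-1}+R^{-\beta}\big),\qquad R,L\ge1.
$$
*In particular, the length $L$ of the averaging window may tend to infinity arbitrarily slowly with $R$. If $\alpha\ge n+2$, then $\overline\xi_R(\lambda)=\xi(\lambda)+O(R^{-1}\ln R)$.*

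*Proof.* Apply (5.10) to the intervals $[R,R+L]$ and $[1,R]$. ∎

### (IV) Sharpness of the moment condition

The weight $\langle x\rangle$ in Theorem 5.6(ii) cannot be replaced by any weight of smaller order. In particular, the exceptional set in part (i) can contain positive energies that are not eigenvalues.

**Theorem 5.8.** *Let $n\ge2$, and let $\lambda_0$ be the lowest Dirichlet eigenvalue of the unit ball. Let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing with $\omega(t)=o(t)$ as $t\to\infty$. There exist a bounded open set $\Omega\ni0$ and a potential $V\ge0$ with $\omega(|x|)V\in\ell^1(L^\infty)$ such that $\lambda_0\notin\sigma_{\rm p}(H)$ and*
$$
\limsup_{R\to\infty}\overline\xi_R(\lambda_0)=\infty.
$$

*Proof.* Choose unit vectors $e_m$ and numbers $\varepsilon_m\in(0,1/4)$, $m\in\mathbb N$, such that the $\varepsilon_m$-neighborhoods of the segments $\{\tau e_m:1/2\le\tau\le1\}$ are pairwise disjoint. Choose $R_m\ge\max(10m,1/\varepsilon_m)$ so large that
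$$
\sum_mm^{n+1}\omega(2R_m)/R_m<\infty.
$$
With $x_m=R_me_m$, put
$$
\Omega=B(1/4)\cup\bigcup_m\ \bigcup_{t\in5\mathbb N\cap[R_m,2R_m]}B(x_m/t,1/t),\qquad V=\sum_m\frac{11m\lambda_0}{R_m}\,\chi_{B(x_m,5m+2)}.
$$
Then $\omega(|x|)V\in\ell^1(L^\infty)$. In particular, $V\in L^{(n+1)/2}$, and such potentials produce no positive eigenvalues by [KT06].

The balls forming $\Omega$ are pairwise disjoint. For different $m$ this follows from the choice of $\varepsilon_m$. For the same $m$ and $t\ne t'$, the distance between the centers is at least $5R_m/(tt')>1/t+1/t'$.

Let $R_m+5m\le r\le2R_m$. The interval $(r-5m,r]$ contains $m$ multiples $t$ of $5$. For each of them, $B(rx_m/t,r/t)$ is a component of $r\Omega$, and it lies in $B(x_m,5m+2)$. Its lowest Dirichlet eigenvalue is
$$
\lambda_0(t/r)^2\in\big[\lambda_0(1-10m/R_m),\,\lambda_0\big].
$$
Adding $V$ moves this eigenvalue above $\lambda_0$. Each of these $m$ components therefore contributes at least $1$ to $\xi_r(\lambda_0)$.

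Since $V\ge0$, every component contributes a nonnegative amount, for every $r$. Hence
$$
\overline\xi_{2R_m}(\lambda_0)\ge\frac{m(R_m-5m)}{2R_m}\ge\frac m4.\qquad∎
$$

The set $\Omega$ in this example is disconnected. We do not know whether the moment condition can be dropped from Theorem 5.6(ii) for balls or cubes when $n\ge2$. We also leave open the analog of (5.9) in the presence of a background potential, since Lemma 5.2 relies on the scaling of the Laplacian.
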